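\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{parskip}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{^{\top}}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

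\title{An exact formula for the ideals generated by a Kolyvagin system of rank 0}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In core rank zero, a primitive Kolyvagin system generates ideals $\Theta_i$ contained in the Fitting ideals of the dual Selmer group, and Angurel gave sufficient conditions for equality. We compute $\Theta_i$ for every $i\neq 1$, with no hypothesis on self-duality. Over a discrete valuation ring, the defect is the depth to which a Cassels--Tate quadratic form vanishes. The formula also holds for $i=1$ outside a degenerate case, which we settle under Bouniakowsky's conjecture. As an application, we determine the minimal valuations of the Kurihara numbers of an elliptic curve twisted by a character of any order.
\end{abstract}

\tableofcontents

\section{Introduction}

B.~Mazur and K.~Rubin proved in \cite{MR} that, in core rank one, a primitive Kolyvagin system computes every Fitting ideal of the dual Selmer group. The classical Selmer group of an elliptic curve has core rank zero. Its structure was related to modular symbols by M.~Kurihara \cite{Kur} and C.-H.~Kim \cite{Kim1}, and a general theory in core rank zero was developed by R.~Sakamoto \cite{Sak21} and A.~Angurel \cite{Ang}. In that theory, the ideals generated by a primitive system can be smaller than the Fitting ideals. This article determines by how much.

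Let $R$ be the ring of integers of a finite extension of $\Q_p$, with $p$ odd and maximal ideal $\m=(\pi)$. Let $T$ be a representation of $G_\Q$ over $R$ with a Selmer structure $\FF$ of core rank zero. With the convention $\m^\infty=0$, write
\[X:=H^1_{\FF^*}(\Q,T^*)^\vee\cong\bigoplus_{j\geq1}R/\m^{e_j},\qquad \infty\geq e_1\geq e_2\geq\cdots\geq0 .\]
Let $r$ be the rank of $X$ and $s$ its minimal number of generators. Then $\Fitt_i(X)=\m^{f_i}$, where $f_i=\sum_{j>i}e_j$. A primitive Kolyvagin system produces quantities $\delta_n$, indexed by square-free products of Kolyvagin primes, and $\Theta_i$ is the ideal generated by those for which $n$ has exactly $i$ prime factors (Definition \ref{def:theta}).

Sakamoto showed that $\Theta_i\subset\Fitt_i(X)$. By \cite[Theorem 1.1]{Ang}, equality holds for $i=r$ and does not fail for two consecutive indices. Equality is also obtained in \cite[Theorem 1.3]{Ang} when the Galois image is large and $T/\m T$ has no nonzero $\mathbb F_p[G_\Q]$-linear map to its Cartier dual; related work of Sakamoto is reported in \cite[Remark 1.4]{Ang}. At the other extreme, Bloch--Kato Selmer groups of symplectic representations are described in \cite{Kim2} for modular forms, and in general by Kurihara and Sakamoto \cite{KS}, who need only finitely many $\delta_n$. The Iwasawa-theoretic results of \cite{Ang2} concern positive core rank. None of these results gives all the $\Theta_i$, or decides when equality fails, if $T$ is self-dual only modulo a power of $\m$. This already happens for the twist of an elliptic curve by a character of order $p$.

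The answer involves one new invariant. Put $T^\dagger=\Hom_R(T,R(1))$. Let $e\geq0$ and $t\geq1$, and suppose that $\phi:T/\m^t\to T^\dagger/\m^t$ is an isomorphism of $R[G_\Q]$-modules. Under our hypotheses it is either symmetric or alternating. Consider the classes $x\in H^1(\Q,T/\m^{e+t})$ which satisfy $\FF$ outside a finite set of Kolyvagin primes of level $e+t$, and whose reduction modulo $\m^e$ satisfies $\FF$ everywhere. At each prime $\ell$ of that set, the transverse component of $x$ is $\pi^e\partial_\ell x$ for a unique $\partial_\ell x\in H^1_{\rm tr}(\Q_\ell,T/\m^t)$. Define
\[Q_{e,t}(x)=\sum_\ell\langle\partial_\ell x,\phi(x)\rangle_\ell\in R/\m^t .\]
When $\phi(x)$ lies in the dual Selmer group, this is, up to sign, its Cassels--Tate pairing (compare \cite{Fla}) with $x\bmod\m^e$.

\begin{definition}\label{def:depth}
The \emph{depth} $t_e$ is the supremum of the $t$ for which $\phi$ exists, is alternating if $t>e$, and has $Q_{e,t}=0$. If there is no such $t$, put $t_e=0$. An index $i\geq1$ is \emph{unpaired} if $e_i$ is finite and occurs an odd number of times among $e_1,\dots,e_i$.
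\end{definition}

\begin{theorem}\label{th:main}
Assume (A1)--(A4) of \S\ref{sec:hyp}. For every $i\neq1$,
\begin{equation}\label{eq:main}
\Theta_i=\begin{cases}\m^{t_{e_i}}\Fitt_i(X)&\text{if $i$ is unpaired,}\\ \Fitt_i(X)&\text{otherwise.}\end{cases}
\end{equation}
The formula also holds for $i=1$, except possibly when $X=0$, or when $T/\m T$ has a symmetric self-duality and $t_{e_1}=e_1<\infty$. In those cases the inclusion $\subset$ holds, and equality follows from Bouniakowsky's conjecture.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $i\geq2$.
\begin{enumerate}
\item $\Theta_i\neq\Fitt_i(X)$ if and only if $i$ is unpaired, $T/\m T$ is self-dual over $R/\m$, and $Q_{e_i,1}=0$.
\item If $i\geq s$, then $\Theta_i$ is $R$ for $i-s$ even and $\m^{t_0}$ for $i-s$ odd. Moreover, $t_0$ is the supremum of the $t$ for which $T/\m^t$ has an alternating self-duality identifying $\FF$ with $\FF^*$.
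\item If $i\geq r$ and $\Theta_i=0$, then such a self-duality exists for every $t$.
\end{enumerate}
\end{corollary}

The last assertion is a converse to the vanishing forced by a functional equation.

\begin{remark}
We have not been able to treat the exceptional case of Theorem \ref{th:main} unconditionally. It asks for a prime $\ell$ such that a class ramified at $\ell$ avoids a given value at the Frobenius of $\ell$ itself, which is a spin problem in the sense of \cite{FIMR}. The construction in \cite[\S3.6]{Ang} stops at $i=s$, so it does not cover this case either. If $\Theta_i$ is defined using \emph{at most} $i$ primes, Theorem \ref{th:gor} below shows that there is no exception.
\end{remark}

Theorem \ref{th:main} is deduced from a formula valid over non-principal rings, such as group rings of $p$-groups over $\Z/p^k$.

\begin{theorem}[See Theorem \ref{th:gor}]
Let $R$ be a finite Gorenstein local ring and assume (A1)--(A4). Let $I$ be the smallest ideal modulo which $T$ is self-dual, let $\eps=\pm1$ be the sign of that duality, and let $A$ be the presentation matrix of $X$ constructed in \S\ref{sec:matrix}. For $i\neq1$, the ideal $\Theta_i$ is generated by the determinants
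\[\det\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad D\in M_i(R),\quad C\equiv\eps B\tp,\quad D\equiv\eps D\tp\pmod I .\]
\end{theorem}

For twists of elliptic curves, the depths can be computed.

\begin{theorem}\label{th:ec}
Let $E/\Q$ be an elliptic curve and $p\geq5$ a prime such that $G_\Q\to{\rm Aut}(T_pE)$ is surjective. Let $\chi$ be any Dirichlet character, let $R=\Z_p[\chi]$, and give $T=T_pE\otimes R(\chi)$ the Bloch--Kato Selmer structure. Write $\Theta_i=\m^{n_i}$. Let $i\geq r$, with $i\neq1$ if $X=0$.
\begin{enumerate}
\item If the order of $\chi^2$ has a prime factor other than $p$, then $n_i=f_i$.
\item If $\chi^2\neq1$ has $p$-power order, then $n_i$ is whichever of $f_i$ and $f_i+1$ has the parity of $s-i$.
\item If $\chi^2=1$, then $n_i=f_i$ for $s-i$ even and $n_i=\infty$ for $s-i$ odd.
\end{enumerate}
\end{theorem}

Corollary \ref{cor:kur} restates this in terms of modular symbols. The third case is the known one, and \cite[Theorem 1.5]{Ang} concerns characters of order prime to $p$. The second case shows that the dichotomy between $\chi^2=1$ and $\chi^2\neq1$ found there does not extend to all characters.

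Presenting a Selmer group by a matrix built from auxiliary primes goes back to Kurihara \cite{Kur}; see also the organising matrices of \cite{MR05}. Each new prime adds a row and a column. The Chebotarev theorem controls these, apart from the diagonal entry. We eliminate that entry by comparing two primes with identical data, an idea adapted from the doubling argument of Khare, Larsen and Ramakrishna \cite{KLR}.

The hypotheses and the choice of primes are explained in \S\ref{sec:gc}. The general theorems are proved in \S\ref{sec:ks}, and \S\ref{sec:ec} treats elliptic curves.

\section{Galois cohomology}\label{sec:gc}

\subsection{Selmer structures}\label{sec:hyp}

Let $R$ be either a discrete valuation ring as above or a finite Gorenstein local ring of odd residue characteristic $p$. Let $T$ be a free $R$-module of finite rank with a continuous action of $G_\Q$, and put $\overline T=T/\m T$ and $T^*=\Hom(T,\mu_{p^\infty})$. Let $\FF$ be a Selmer structure on $T$, and $\Sigma=\Sigma(\FF)$. As in \cite{MR}, the structures $\FF^n$ and $\FF(n)$ are respectively relaxed and transverse at the primes dividing $n$, and $\nu(n)$ is the number of those primes.

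For finite $R$, a \emph{Kolyvagin prime} is a prime $\ell\notin\Sigma$ with $(\ell-1)R=0$ and $T/(\Frob_\ell-1)T\cong R$. We fix a set $\PP$ of them. For a discrete valuation ring, $\PP$ is a set of Kolyvagin primes for $\overline T$. Its subset $\PP_k$ of primes \emph{of level $k$} consists of the Kolyvagin primes for $T/\m^k$ which are $1$ modulo $p^k$. The letters $m,n$ denote square-free products of primes of $\PP$. We assume the following.
\begin{itemize}
\item[(A1)] $\overline T$ is absolutely irreducible.
\item[(A2)] $H^1(\Omega/\Q,\overline T)=H^1(\Omega/\Q,\overline T^*)=0$ for some Galois extension $\Omega/\Q$ containing $\Q(T,\mu_{p^\infty})$.
\item[(A3)] There is $\tau\in G_{\Q(\mu_{p^\infty})}$ with $T/(\tau-1)T\cong R$. For some finite Galois extension $L/\Q$ inside $\Omega$, almost all primes with Frobenius conjugate to $\tau$ in $\Gal(L/\Q)$ lie in $\PP$.
\item[(A4)] $\FF$ is cartesian and has core rank zero.
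\end{itemize}
The freedom in $\Omega$ allows splitting conditions on $\PP$, as in \cite{Ang}. Over a discrete valuation ring, the hypotheses pass to $(T/\m^k,\FF,\PP_k)$.

By (A2), neither $\overline T$ nor $\overline T^*$ is trivial. Hence, by induction on the length, every finite subquotient $M$ of $T$ or $T^*$ satisfies
\begin{equation}\label{eq:res}
H^0(\Q,M)=0,\qquad H^1(\Q,M)\hookrightarrow\Hom(G_\Omega,M).
\end{equation}

\begin{lemma}\label{lem:goursat}
There is a smallest ideal $I$ for which there exists an $R[G_\Q]$-isomorphism $\phi:T/IT\to T^\dagger/IT^\dagger$. Every isomorphism modulo a larger ideal is a multiple of $\phi$, and $\phi(x)(y)=\eps\phi(y)(x)$ with $\eps=\pm1$. The image of $R[G_\Q]$ in $\End(T)\times\End(T^\dagger)$ is
\[\mathcal A=\{(a,a'):\phi a=a'\phi\text{ on }T/IT\}.\]
\end{lemma}

\begin{proof}
The image surjects onto both factors, by Burnside's theorem and Nakayama's lemma. By Goursat's lemma it is the fibre product over an $R$-algebra isomorphism $\End(T/IT)\cong\End(T^\dagger/I'T^\dagger)$. Comparing annihilators gives $I=I'$, and the Skolem--Noether theorem gives $\phi$. For $a\in I$ we have $(a,0)\in\mathcal A$, so $a$ lies in every ideal modulo which $T\cong T^\dagger$. Finally, equivariant endomorphisms of any $T/\mathfrak aT$ are scalars. This gives the uniqueness of $\phi$ and a scalar $\eps$ with $\eps^2=1$.
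\end{proof}

If $I=R$ we put $\eps=-1$. Define $J=I+(1+\eps)R$. Thus $J=I$ if $\eps=-1$ and $J=R$ if $\eps=1$, and $d\in J$ if and only if $d\equiv\eps d\pmod I$.

From here to the end of \S\ref{sec:gor}, the ring $R$ is finite. We identify the Pontryagin dual $M^\vee$ with $\Hom_R(M,R)$, and $T^*$ with $T^\dagger$. Note that $\phi$ also induces an isomorphism $T[I]\to T^*[I]$, since $T[I]=T\otimes R[I]$.

\subsection{Local Galois cohomology}

For $\ell\in\PP$, the groups $H^1(\Q_\ell,T)$ and $H^1(\Q_\ell,T^*)$ are the direct sums of their finite and transverse parts. These parts are free of rank one and commute with tensoring by $R$-modules. The two finite parts are exact annihilators of each other, and so are the two transverse parts \cite[\S\S1.2--1.3]{MR}.

Choose coordinates $u_\ell$ on the two finite parts, compatibly with $\phi$, and extend them by zero on the transverse parts. There are then unique coordinates $v_\ell$ on the transverse parts such that
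\begin{equation}\label{eq:local}
\langle x,y\rangle_\ell=v_\ell(x)u_\ell(y)-u_\ell(x)v_\ell(y).
\end{equation}
Graded commutativity gives $\langle x,\phi x'\rangle_\ell=-\eps\langle x',\phi x\rangle_\ell$. Therefore, for classes with coefficients in $T/IT$ or $T[I]$,
\begin{equation}\label{eq:phi}
u_\ell(\phi x)=u_\ell(x),\qquad v_\ell(\phi x)=\eps v_\ell(x).
\end{equation}
Whenever we choose a prime, we also choose its coordinates.

\subsection{The Chebotarev theorem}

Fix $\tau$-invariant surjections $\lambda:T\to R$ and $\lambda^*:T^*\to R$ with $\lambda^*\phi\equiv\lambda\pmod I$. The following is a variant of \cite[Proposition 3.6.2]{MR} which allows self-duality.

\begin{proposition}\label{prop:cheb}
Let $S\subset H^1(\Q,T)$ and $S^*\subset H^1(\Q,T^*)$ be finite submodules. There is a coset of an additive subgroup $\Gamma\subset(S\oplus S^*)^\vee$ all of whose elements equal $(u_\ell|_S,u_\ell|_{S^*})$ for infinitely many $\ell\in\PP$. If $(x,y)\in S\oplus S^*$ is annihilated by $\Gamma$, then $x\in H^1(\Q,T[I])$ and $y=-\phi x$.
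\end{proposition}

\begin{proof}
For $g$ in $G_\Omega$ or $\tau G_\Omega$, put ${\rm ev}_g(x,y)=\lambda x(g)+\lambda^*y(g)$. This does not depend on the cocycles. The ${\rm ev}_h$ with $h\in G_\Omega$ form a group $\Gamma$, and ${\rm ev}_{\tau h}={\rm ev}_\tau+{\rm ev}_h$. The first assertion follows from (A3) and the Chebotarev theorem, with the coordinates defined by $\lambda$ and $\lambda^*$.

Suppose that $\Gamma$ annihilates $(x,y)$. Since $x(ghg^{-1})=gx(h)$, and likewise for $y$,
\[\lambda(ax(h))+\lambda^*(a'y(h))=0\qquad\text{for }(a,a')\in\mathcal A,\ h\in G_\Omega .\]
Taking $a'=0$ and $a\in I\End(T)$ shows that $Ix(h)=0$. The identity then reads $\lambda^*(a'(\phi x(h)+y(h)))=0$ for all $a'\in\End(T^*)$, so $y(h)=-\phi x(h)$. Now apply \eqref{eq:res} to $T/T[I]$ and to $T^*$.
\end{proof}

The group $\Gamma$ need not be an $R$-module. The next lemma shows that this is harmless, which is why we need no further hypothesis on the Galois image.

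\begin{lemma}\label{lem:polar}
Let $\DD$ be an $R$-module and $\CC\subset\DD$ a coset of an additive subgroup which spans $\DD$. Let $F:\DD\to R$ be the sum of a quadratic form, a linear form and a constant. Then $F(\CC)$ and $F(\DD)$ generate the same ideal.
\end{lemma}

\begin{proof}
Work modulo the ideal generated by $F(\CC)$. Second differences along $\CC$ show that the polar form of the quadratic part vanishes on a spanning set. As $2$ is a unit, the quadratic part vanishes. First differences then show that the linear part vanishes, and hence so does the constant.
\end{proof}

\section{Kolyvagin systems}\label{sec:ks}

\subsection{The Selmer matrix}\label{sec:matrix}

\begin{definition}\label{def:theta}
For finite $R$, let $X(n)=H^1_{\FF^*(n)}(\Q,T^*)^\vee$, let $\delta_n$ be a generator of $\Fitt_0X(n)$, and let $\Theta_i=\sum_{\nu(n)=i}\delta_nR$. For a discrete valuation ring, let $k_n$ be the largest level shared by the primes dividing $n$, with $k_1=\infty$, and define $\delta_n\in R/\m^{k_n}$ using $T/\m^{k_n}$. Then $\Theta_i$ is generated by lifts of the nonzero $\delta_n$ with $\nu(n)=i$.
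\end{definition}

Up to units, these $\delta_n$ are the quantities attached to a primitive Kolyvagin system, by \cite[\S3.4]{Ang} and \cite[Theorem 5.8]{Sak21}. Hypotheses (H4) and (H5) of \cite{Ang} serve to produce that system, and we shall not need them. That $\Fitt_0X(n)$ is principal will be seen below.

We call $m$ a \emph{base} if $H^1_{\FF(m)}(\Q,\overline T)=0$ and localisation at the primes dividing $m$ is injective on $H^1(\Q_\Sigma/\Q,\overline T)$ and on $H^1(\Q_\Sigma/\Q,\overline T^*)$. For $n$ prime to $m$, put
\[S_n=H^1_{\FF^{mn}}(\Q,T),\qquad S_n^*=H^1_{(\FF^*)^{mn}}(\Q,T^*).\]

\begin{lemma}\label{lem:base}
There are bases prime to any given integer, with arbitrarily many prime factors. If $m$ is a base, the following statements hold, as do their analogues for $S_n^*$.
\begin{enumerate}
\item The $u_q$ for $q\mid m$ and the $v_\ell$ for $\ell\mid n$ define an isomorphism $S_n\cong R^{\nu(mn)}$.
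\item Localisation and the $v_\ell$ for $\ell\mid n$ define a surjection
\[S_n\to\bigoplus_{v\in\Sigma}H^1_\FF(\Q_v,T)\oplus R^{\nu(n)}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:cheb} to $\overline T$. Evaluation at a nonzero class of $\overline T$ or $\overline T^*$ vanishes on a proportion at most $1/p$ of the coset. So, given nonzero classes $x$ and $y$ of $\overline T$ and $\overline T^*$, infinitely many $\ell\in\PP$ satisfy $u_\ell(x)\neq0$ and $u_\ell(y)\neq0$. This gives the injectivity condition.

The groups $H^1_{\FF(m)}(\Q,\overline T)$ and $H^1_{\FF^*(m)}(\Q,\overline T^*)$ have the same dimension, by (A4). If they are nonzero, take $x$ and $y$ in them and $\ell$ as above. Reciprocity against $y$ shows that every class in $H^1_{\FF(m\ell)}(\Q,\overline T)$ is trivial at $\ell$. That group is therefore a proper subspace of $H^1_{\FF(m)}(\Q,\overline T)$. Repeating the process gives a base.

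Since $\FF$ is cartesian, the two residual groups are the $\m$-torsion of $H^1_{\FF(m)}(\Q,T)$ and $H^1_{\FF^*(m)}(\Q,T^*)$; see \cite[\S3]{Sak18}. So the latter groups vanish, and (1) follows from global duality \cite[Theorem 2.3.4]{MR}. By induction on the length, localisation at $m$ is injective on $H^1(\Q_\Sigma/\Q,T)$ and $H^1(\Q_\Sigma/\Q,T^*)$. Global duality then gives (2).
\end{proof}

Fix a base $m$. Define an isomorphism $x\mapsto x^*$ from $S_n$ to $S_n^*$ by $u_q(x^*)=u_q(x)$ for $q\mid m$ and $v_\ell(x^*)=\eps v_\ell(x)$ for $\ell\mid n$. Consider the bilinear form on $S_n$ given by
\begin{align}
\beta(x,y)&=\sum_{q\mid m}v_q(x)u_q(y)-\eps\sum_{\ell\mid n}u_\ell(x)v_\ell(y)\label{eq:b1}\\
&=\sum_{q\mid m}u_q(x)v_q(y^*)-\sum_{\ell\mid n}v_\ell(x)u_\ell(y^*).\label{eq:b2}
\end{align}
The two expressions agree by \eqref{eq:local} and reciprocity. They do not change when $n$ is enlarged.

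Write $\beta(x,y)=y\tp A_nx$ in a basis of $S_n$. By \eqref{eq:b2}, the right kernel of $\beta$ is isomorphic to $H^1_{\FF^*(n)}(\Q,T^*)$. Dualising, we see that $A_n$ presents $X(n)$, so we may take $\delta_n=\det A_n$. The \emph{Selmer matrix} $A$ is the matrix of $\beta$ on $S_1$ in the coordinates $u_q$. Thus $(v_q)=A(u_q)$ on $S_1$.

By \eqref{eq:b1}, \eqref{eq:phi} and reciprocity for $T/IT$,
\begin{equation}\label{eq:sym}
\beta(x,z)-\eps\beta(z,x)=\sum_{\ell\mid mn}\bigl(v_\ell(x)u_\ell(z)-\eps u_\ell(x)v_\ell(z)\bigr)\equiv-\sum_{v\in\Sigma}\langle x,\phi z\rangle_v\pmod I .
\end{equation}
We call $z$ \emph{balanced} if this vanishes modulo $I$ for all $x\in S_1$. By Lemma \ref{lem:base}(2), it then vanishes for all $x$ in every $S_{n'}$. The same lemma gives, for each $\ell\nmid m$, a class $z_\ell\in S_\ell$ with $v_\ell(z_\ell)=1$ which is trivial at $\Sigma$, and hence balanced.

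\subsection{Gorenstein coefficient rings}\label{sec:gor}

For a square matrix $M$, let $\BB_i(M)$ be the ideal generated by the determinants of the matrices $\left(\begin{smallmatrix}M&B\\C&D\end{smallmatrix}\right)$ with $i$ new rows and columns, where $C\equiv\eps B\tp$ and $D\equiv\eps D\tp$ modulo $I$. It is unchanged under congruences $M\mapsto P\tp MP$ with $P$ invertible.

\begin{theorem}\label{th:gor}
If $R$ is finite, then $\Theta_i=\BB_i(A)$ for $i\neq1$, and $\Theta_1+J\Theta_0=\BB_1(A)$.
\end{theorem}

The proof rests on a description of the rows and columns contributed by one prime. Fix $n$ prime to $m$, and put
\[\DD=\{(b,c)\in S_n^\vee\oplus S_n^\vee:c\equiv\eps b\bmod I\},\qquad\rho(z)=\bigl(\beta(\cdot,z),\beta(z,\cdot)\bigr)\big|_{S_n}.\]

\begin{proposition}\label{prop:border}
There is a coset $\CC\subset\DD$ of an additive subgroup spanning $\DD$ with the following property. For each $(b,c)\in\CC$ there are infinitely many $\ell\in\PP$ admitting a balanced $z\in S_\ell$ with $v_\ell(z)=1$ and $\rho(z)=(b,c)$.
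\end{proposition}

\begin{proof}
For $\ell\nmid mn$, let $y_\ell\in S_\ell$ be the class with $v_\ell(y_\ell)=1$ and $u_q(y_\ell)=0$ for $q\mid m$. For $x\in S_n$, equations \eqref{eq:b1} and \eqref{eq:b2} give
\begin{equation}\label{eq:y}
\beta(x,y_\ell)=-\eps u_\ell(x),\qquad\beta(y_\ell,x)=-u_\ell(x^*).
\end{equation}
By Proposition \ref{prop:cheb}, the pairs $\rho(y_\ell)$ cover a coset $\gamma+\Gamma'$ infinitely often, and any $(x,x')\in S_n\oplus S_n$ annihilated by $\Gamma'$ satisfies $Ix=0$ and $x'^*=-\eps\phi x$. Comparing coordinates by \eqref{eq:phi}, we get $x'=-\eps x$. Such a pair is annihilated by $\DD$, so $\DD\subset R\Gamma'$ by duality.

Let $W=\rho(S_1)$. Since $z_\ell-y_\ell\in S_1$ and $\rho(z_\ell)\in\DD$, we have $\gamma+\Gamma'\subset\DD+W$. Hence $\CC=(\gamma+\Gamma'+W)\cap\DD$ is a coset of $\Gamma''=(\Gamma'+W)\cap\DD$, and $\Gamma'\subset\Gamma''+W$. It follows that $\DD=R\Gamma''+(W\cap\DD)=R\Gamma''$.

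Each element of $\CC$ is $\rho(y_\ell+w)$ for some $w\in S_1$ and infinitely many $\ell$. The class $y_\ell+w$ is balanced because $\CC\subset\DD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gor}]
Let $\Theta_i(n)$ be the ideal generated by the $\delta_{nn'}$ with $n'$ prime to $mn$ and $\nu(n')=i$. Adding the balanced classes $z_\ell$ to a basis of $S_n$ shows that $\Theta_i(n)\subset\BB_i(A_n)$. We prove the reverse inclusion for $i\geq2$, for all $n$ and all choices of coordinates.

For each $(b,c)\in\CC$, choose two primes $\ell\neq\ell'$ and classes $z,z'$ as in Proposition \ref{prop:border} with $\beta(z,z)=\beta(z',z')$. This is possible because $R$ is finite. The common value $d$ lies in $J$. Let $\mathcal R$ be the set of the primes $\ell$ so chosen.

\emph{Step 1.} We claim that, for $i\geq1$,
\begin{equation}\label{eq:step}
\BB_i(A_n)\subset\sum_{\ell\in\mathcal R}\BB_{i-1}(A_{n\ell})+J\BB_{i-1}(A_n).
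\end{equation}
Take one of the matrices defining $\BB_i(A_n)$. The entries of its first new row and column adjacent to $A_n$ form an element $(b,c)\in\DD$, and their diagonal entry $d$ lies in $J$. With all other entries fixed, the determinant is $F(b,c)+d\Delta$, where $\Delta\in\BB_{i-1}(A_n)$ and $F$ has degree at most two. For $(b,c)\in\CC$ and the corresponding $\ell$ and $d$, this determinant lies in $\BB_{i-1}(A_{n\ell})$. Lemma \ref{lem:polar} now gives \eqref{eq:step}. In particular,
\begin{equation}\label{eq:one}
\BB_1(A_n)=\sum_{\ell\in\mathcal R}\delta_{n\ell}R+J\delta_n=\Theta_1(n)+J\delta_n .
\end{equation}

\emph{Step 2.} We claim that
\begin{equation}\label{eq:two}
J\BB_1(A_n)\subset\Theta_2(n).
\end{equation}
Take one of the pairs $\ell,\ell'$, and apply Proposition \ref{prop:border} to $n\ell\ell'$ to obtain a third prime $\ell''$ and a class $z''$. Since $A_{n\ell}=A_{n\ell'}$, the difference
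\[\det A_{n\ell\ell''}-\det A_{n\ell'\ell''}\in\Theta_2(n)\]
does not involve $\beta(z'',z'')$. It is a quadratic form in the other entries of the last row and column. By Lemma \ref{lem:polar}, its values on the whole module $\DD$ attached to $n\ell\ell'$ lie in $\Theta_2(n)$.

Evaluate it at the entries $(b,c)$ against $S_n$, the entries $(d+a,d+a')$ against $z$, and the entries $(d,d)$ against $z'$, where $a'\equiv\eps a\pmod I$. We may take $d$ as the last diagonal entry. The second determinant then has two equal rows, and the first is
\[\det\begin{pmatrix}A_n&c\tp&c\tp\\b&d&d+a'\\b&d+a&d\end{pmatrix}=-(a+a')\delta_{n\ell}-aa'\delta_n .\]
Changing the sign of $(a,a')$ separates the two terms. So $\Theta_2(n)$ contains $\delta_n$ and $J\delta_{n\ell}$, and \eqref{eq:two} follows from \eqref{eq:one}.

\emph{Step 3.} Combining \eqref{eq:step}, \eqref{eq:one} for $n\ell$, and \eqref{eq:two} gives $\BB_2(A_n)=\Theta_2(n)$. For $i\geq3$, induction and \eqref{eq:step} give
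\[\BB_i(A_n)\subset\Theta_i(n)+J\Theta_{i-1}(n).\]
Applying \eqref{eq:two} to every $nn'$ with $\nu(n')=i-2$ shows that $J\Theta_{i-1}(n)\subset\Theta_i(n)$. Thus $\BB_i(A_n)=\Theta_i(n)$.

With $n=1$, this proves the theorem for the ideals generated by integers prime to $m$. The primes used can avoid any finite set. Hence two bases $m,m'$ give the same ideal $\BB_i(A)$, as both ideals can be computed from integers prime to $mm'$. Every $n$ is prime to some base, so every $\delta_n$ lies in $\BB_{\nu(n)}(A)$.
\end{proof}

\subsection{Discrete valuation rings}

Now let $R$ be a discrete valuation ring. By Lemma \ref{lem:goursat}, the data $I,J,\eps$ for $T/\m^k$ are the reductions of those for $T$. For $A\in M_N(R)$ and $e\geq0$, define the ideal
\[\mathfrak t_e(A)=I+\pi^eJ+\bigl(\pi^{-e}x\tp Ax:\ x\in R^N,\ Ax\in\pi^eR^N\bigr).\]

\begin{proposition}\label{prop:linear}
Suppose that $A$ has elementary divisors $\pi^{e_1},\dots,\pi^{e_N}$, and let $i\leq N$. Then $\BB_i(A)=\m^{f_i}\mathfrak t_{e_i}(A)$ if $i$ is unpaired, and $\BB_i(A)=\m^{f_i}$ otherwise. Moreover, $\BB_i(A)=\m^{f_i}$ whenever $e_i>e_{i+1}$.
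\end{proposition}

\begin{proof}
Laplace expansion gives $\BB_i(A)\subset\m^{f_i}$, so we may assume that $f_i<\infty$. Call $j$ \emph{split} if, after a congruence, the leading principal minor of $A$ of size $N-j$ has valuation $f_j<\infty$. If $i$ is split, taking $B=\binom01$, $C=\eps B\tp$ and $D=0$ shows that $\BB_i(A)=\m^{f_i}$.

Let $j<N$ be split, with leading block $A'$. By Cramer's rule, the two adjacent blocks are integral right and left multiples of $A'$. A further congruence therefore gives
\begin{equation}\label{eq:block}
A=\begin{pmatrix}A'&A'U\\0&A''\end{pmatrix}
\end{equation}
with $U$ integral. Since $\det A'$ has valuation $f_j$, the exponents of $A'$ are $e_{j+1},\dots,e_N$ and those of $A''$ are $e_1,\dots,e_j$. Put $e=e_{j+1}$. The matrices $G=\pi^eA'^{-1}$ and $H=\pi^{-e}A''$ are integral, and the reduction $\overline G$ has rank $\#\{j<h\leq N:e_h=e\}\geq1$.

\emph{Step 1: finding split indices.} The index $N$ is split, and so is $0$ if $f_0<\infty$. Suppose that $e_j>e_{j+1}$, and let $P$ be an $N\times(N-j)$ matrix. By the Smith form and the Cauchy--Binet formula, $\det(P\tp AP)$ has valuation $f_j$ as soon as the columns of $\overline P$ span a complement to each of two fixed $j$-dimensional subspaces. A common complement exists, so $j$ is split.

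Suppose next that $j$ is split and $e_{j+1}=e_{j+2}$, so that $\overline G$ has rank at least two. Then $\overline G$ is non-degenerate on some plane. Indeed, otherwise
\[\overline G(x,x)\overline G(y,y)=\overline G(x,y)\overline G(y,x)\]
would be a polynomial identity, as $\#R/\m\geq3$. This is impossible because $\overline G(x,y)$ is irreducible and involves both $x$ and $y$. Jacobi's formula for the minors of $A'^{-1}$ now shows that $j+2$ is split.

Starting from the number of exponents greater than $e_i$ and moving in steps of two, we find that $i-1$ is split if $i$ is unpaired. In all other cases $i$ is split. It remains to treat an unpaired $i$.

\emph{Step 2: one inclusion.} Use \eqref{eq:block} with $j=i-1$, so that $e=e_i$. The solutions of $Ax=\pi^ey$ are given by $x_1=Gy_1-Ux_2$ and $y_2=Hx_2$, with $y_1,x_2$ arbitrary. For these,
\[x\tp y=y_1\tp Gy_1-y_1\tp Ux_2+x_2\tp Hx_2 .\]
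Hence $\mathfrak t_e(A)$ is generated by $I$, $\pi^eJ$ and the entries of $G+G\tp$, $U$ and $H+H\tp$.

Write $B=\binom{B_1}{B_2}$ and $C=(C_1\ C_2)$. Taking the Schur complement of $A'$ gives
\[\det\begin{pmatrix}A&B\\C&D\end{pmatrix}=\pi^{-e}\det(A')\,\Delta,\qquad\Delta=\det\begin{pmatrix}H&B_2\\C_2-C_1U&\pi^eD-C_1GB_1\end{pmatrix}.\]
So $\BB_i(A)=\m^{f_i}\mathfrak d$, where $\mathfrak d$ is generated by the values of $\Delta$. After multiplying its last $i$ rows by $-\eps$, the matrix defining $\Delta$ is skew-symmetric modulo $\mathfrak t_e(A)$. Its size $2i-1$ is odd, so $\mathfrak d\subset\mathfrak t_e(A)$.

\emph{Step 3: the other inclusion.} Let the first $j$ columns of $B$ and of $\eps C\tp$ be the basis vectors of the second block. Let their last columns be $\binom y0$ and $\binom{y'}0$, with $y'\equiv y\pmod I$. Take $D={\rm diag}(0,\dots,0,d)$ with $d\in J$. Then
\[\Delta=\pm(\pi^ed-\eps\,{y'}\tp Gy).\]
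Since $\overline G\neq0$, the ideal $\mathfrak d$ contains $\pi^eJ$, $I$ and the entries of $G+G\tp$.

We may now assume that $j\geq1$ and $\mathfrak d\neq R$. Let $x\in R^j$ be primitive; after a congruence, it is the last basis vector of the second block. Let the columns of $B$ be the other $j-1$ basis vectors of that block, followed by $\binom{y_1}{b_1x}$ and $\binom{y_2}{b_2x}$. Take $C=\eps B\tp$ and $D=0$. Put $g=y_1\tp Gy_2$ and $w_h=y_h\tp Ux$. Modulo $\mathfrak d$,
\[\pm\Delta\equiv\det\begin{pmatrix}x\tp Hx&b_1&b_2\\b_1-w_1&0&-g\\b_2-w_2&g&0\end{pmatrix}=g^2x\tp Hx+g(b_1w_2-b_2w_1).\]
Whenever $y_1\tp\overline G\neq0$, we can choose $y_2$ so that $g$ is a unit. Then $x\tp Hx$ and $y_1\tp Ux$ lie in $\mathfrak d$. Such $y_1$ span $R^{N-j}$, so $\mathfrak d$ contains the entries of $H+H\tp$ and $U$.
\end{proof}

\begin{lemma}\label{lem:depth}
Let $A\in M_N(R)$ lift a Selmer matrix of $T/\m^k$, and let $1\leq t\leq k-e$. The conditions of Definition \ref{def:depth} hold for $(e,t)$ if and only if $\mathfrak t_e(A)\subset\m^t$. Consequently $\mathfrak t_e(A)$ and $\m^{t_e}$ agree modulo $\m^{k-e}$.
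\end{lemma}

\begin{proof}
A Selmer matrix reduces to a Selmer matrix for the same base, so we may take $k=e+t$. The conditions on $\phi$ say that $I+\pi^eJ\subset\m^t$. Assume this. By \eqref{eq:local} and \eqref{eq:phi}, the form $Q_{e,t}$ vanishes if and only if
\[[x,x]=0\text{ in }R/\m^k,\qquad\text{where }[x,y]=\sum_{\ell\mid mn}v_\ell(x)u_\ell(y),\]
for all $n$ and all $x\in S_n$ whose coordinates $v_\ell(x)$, for $\ell\mid mn$, lie in $\m^e$. For $n=1$, this says that $\mathfrak t_e(A)\subset\m^t$.

In general, write $x=x_0+\pi^ez$ with $x_0\in S_1$ and $z$ a combination of the $z_\ell$. The class $x_0$ satisfies the same condition as $x$. By \eqref{eq:sym}, we have $[z,z]\in J$ and
\[[x_0,z]+[z,x_0]\equiv(1+\eps)[x_0,z]\pmod I,\qquad[x_0,z]\in\m^e .\]
So $[x,x]-[x_0,x_0]\in\pi^e(I+\pi^eJ)\subset\m^k$, and the case $n=1$ implies all the others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
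Let $\mathfrak b$ be the right-hand side of \eqref{eq:main}. Fix $k'\geq1$, and choose $k$ so that $k-k'$ exceeds every finite $e_j$. A Selmer matrix of $T/\m^k$ of size $N\geq i$ presents $X/\m^kX$, by \cite[Lemma 3.5.3]{MR}. It therefore has a lift $A$ with elementary divisors $\pi^{e_1},\dots,\pi^{e_N}$. By Proposition \ref{prop:linear} and Lemma \ref{lem:depth}, the ideals $\BB_i(A)$ and $\mathfrak b$ agree modulo $\m^{k'}$.

For $i\neq1$, Theorem \ref{th:gor} shows that the ideal $\Theta_i$ of $T/\m^{k'}$ is the image of $\mathfrak b$, for every $k'$. Taking $k'=k_n$ gives $\Theta_i\subset\mathfrak b$. If $\mathfrak b\neq0$, taking $k'$ large gives equality, attained at integers $n$ of arbitrarily high level.

For $i=1$ the same argument applies, with the additional term $J\Fitt_0(X)$. By Nakayama's lemma, that term can be dropped unless $J\Fitt_0(X)=\mathfrak b\neq0$, that is, unless $e_1$ is finite and $\m^{t_{e_1}}=\pi^{e_1}J\neq0$. If $\eps=-1$, then $\m^{t_{e_1}}\supset I=J$, which forces $e_1=0$ and $X=0$. If $\eps=1$, the condition is $t_{e_1}=e_1$. Proposition \ref{prop:spin} below treats these cases.
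\end{proof}

\begin{remark}\label{rem:even}
If $e>0$ and $t_e>0$, then $e$ occurs an even number of times among the $e_j$. To see this, apply both assertions of Proposition \ref{prop:linear} to the last index with $e_i=e$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (1) and the first assertion of (2) are special cases of \eqref{eq:main}. For alternating $\phi$, reciprocity gives $2Q_{0,t}(x)=-\sum_{v\in\Sigma}\langle x,\phi x\rangle_v$. By Lemma \ref{lem:base}(2), this form vanishes exactly when $\phi$ maps each local condition of $\FF$ into that of $\FF^*$. In that case $\phi(S_1)=S_1^*$, since both groups have the same order. Both surject onto their local conditions at $\Sigma$, so $\phi$ identifies $\FF$ with $\FF^*$.

The definition of $\mathfrak t_e$ gives $\pi\mathfrak t_e(A)\subset\mathfrak t_{e+1}(A)$ and $\pi\mathfrak t_{e+1}(A)\subset\mathfrak t_e(A)$. So if one depth is infinite, all of them are. This proves (3).
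\end{proof}

\subsection{The exceptional case}

Bouniakowsky's conjecture asserts that an irreducible polynomial in $\Z[Y]$, with positive leading coefficient and no fixed prime divisor, takes infinitely many prime values.

\begin{proposition}\label{prop:spin}
Let $R$ be finite. Bouniakowsky's conjecture implies that $J\Theta_0\subset\Theta_1$, and hence that $\Theta_1=\BB_1(A)$.
\end{proposition}

The proof uses an observation from \cite{FIMR}: on the integer translates of an algebraic number, a spin symbol becomes a Dirichlet character.

\begin{proof}
Let $p^kR=0$, enlarge $L$ to contain $\Q(T,\mu_{p^k})$, and let $F$ be the fixed field of $\tau$ in $L$. Identify $\mu_{p^k}$ with $\Z/p^k$. Let $\omega$ be the cyclotomic character, and $\eta_\alpha:G_F\to\Z/p^k$ the Kummer character of $\alpha\in F^\times$. For a generator $x_\tau$ of $T^{\tau=1}$, put
\[z(\alpha)={\rm cor}_{F/\Q}(\eta_\alpha x_\tau),\qquad h(\sigma)=\omega(\sigma)^{-1}\lambda(\sigma x_\tau)-\lambda(x_\tau).\]
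The double coset formula gives
\begin{equation}\label{eq:mackey}
\lambda\circ z(\alpha)|_{G_F}=\lambda(x_\tau)\eta_{{\rm N}\alpha}+\sum_\sigma h(\sigma)\eta_{{\rm N}_\sigma(\sigma\alpha)} .
\end{equation}
Here $\sigma$ runs over the non-trivial double cosets of $G_F$ in $G_\Q$, and ${\rm N}$, ${\rm N}_\sigma$ are the norms of $F/\Q$ and $F\cdot\sigma F/F$.

\emph{Choice of the primes.} Let $\mathfrak l_0$ be a prime of $F$ of large prime norm $\ell_0$, with Artin symbol $\tau^{-1}$ in $L/F$. Let $\Sigma'$ consist of $\Sigma$, the primes dividing $m\ell_0$, those ramified in $L$, and those at most $[F:\Q]$. Fix $\sigma_0\notin G_F$, a prime $w>p^k[F:\Q]$ outside $\Sigma'$ which splits completely in $L$, and a prime $\mathfrak w\mid w$ of $L$. By the Chinese remainder theorem there is $\theta\in\OO_F$ such that:
\begin{itemize}
\item $\theta$ is a uniformiser at $\mathfrak l_0$ and is very close to $1$ at the other primes above $\Sigma'$;
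\item the conjugates of $\theta$ are distinct modulo $\mathfrak w$, except that $\sigma_0\theta-\theta$ has valuation one.
\end{itemize}
In particular, $F=\Q(\theta)$.

Let $a$ run through an arithmetic progression of modulus prime to $w$, chosen as follows. It is very close to $0$ at the primes of $\Sigma'$. Modulo every other prime $w'\neq w$ dividing the discriminant of $\theta$, it is fixed and $w'\nmid{\rm N}(a+\theta)$. Apply the conjecture to ${\rm N}(a+\theta)/\ell_0$. In each class modulo $w$ with $w\nmid{\rm N}(a+\theta)$, it gives arbitrarily large $a$ such that $(a+\theta)=\mathfrak l_0\mathfrak l$, with $\mathfrak l$ of prime norm $\ell$. By Artin reciprocity $\mathfrak l$ has symbol $\tau$, so $\ell\in\PP$. We use the coordinates given by $\lambda,\lambda^*$ at $\mathfrak l$. Below, \emph{constant} means independent of $a$.

\emph{Computation of $\delta_\ell$.} If a class $x$ of $T$ is unramified outside $\Sigma'$, then $\lambda\circ x$ is a character of $G_F$, and $u_\ell(x)$ is constant by Artin reciprocity. The same holds for $T^*$. In the basis formed by that of $S_1$ and $y_\ell$, equations \eqref{eq:y} and \eqref{eq:b1} therefore give
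\[\delta_\ell=\text{constant}-\eps u_\ell(y_\ell)\delta_1 .\]
The class $z=z(a+\theta)$ has constant localisations at $\Sigma'$ and is unramified outside $\Sigma'\cup\{\ell\}$. Pairing it with an unramified class at $\ell$ shows that $v_\ell(z)$ is a constant unit, which we make $1$ by rescaling $x_\tau$. Then $z-y_\ell$ is a constant class, since the difference of two such classes lies in $H^1_{\FF(m)}(\Q,T)=0$. Hence $u_\ell(y_\ell)-u_\ell(z)$ is constant.

We obtain $u_\ell(z)$ by evaluating \eqref{eq:mackey} at a Frobenius element at $\mathfrak l$ fixing $\mu_\ell$. There $\eta_\ell$ vanishes and $\eta_{\ell_0}$ is constant. Since $a\equiv-\theta\pmod{\mathfrak l}$,
\[u_\ell(z)=\text{constant}+\xi(\Frob_{\mathfrak l}),\qquad\xi=\sum_\sigma h(\sigma)\eta_{{\rm N}_\sigma(\sigma\theta-\theta)} .\]
Apply Artin reciprocity to $\xi$ and $a+\theta$. The local terms away from $w$ and $\mathfrak l$ are constant. Above $w$, the character $\xi$ can ramify only at $\mathfrak w\cap F$ and $\sigma_0^{-1}\mathfrak w\cap F$, through the terms for $\sigma_0$ and $\sigma_0^{-1}$ respectively. Write $\log_{\mathfrak w}$ for the $p^k$-th power residue symbol at $\mathfrak w$, with values in $\Z/p^k$. The formula for the tame symbol and the congruence $\sigma_0\theta\equiv\theta\pmod{\mathfrak w}$ give
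\[\xi(\Frob_{\mathfrak l})=\text{constant}\pm\bigl(h(\sigma_0)+\omega(\sigma_0)^{-1}h(\sigma_0^{-1})\bigr)\log_{\mathfrak w}(a+\theta).\]
As $w>p^k[F:\Q]$, the logarithm takes both values $0$ and $1$ on the allowed classes modulo $w$. Subtracting the corresponding $\delta_\ell$, we get $\psi(\sigma_0)\delta_1\in\Theta_1$, where
\[\psi(\sigma)=\omega(\sigma)h(\sigma)+h(\sigma^{-1})=\lambda(\sigma x_\tau)+(\sigma\lambda)(x_\tau)-(1+\omega(\sigma))\lambda(x_\tau)\]
and $\lambda$ is regarded as an element of $T^*$. Note that $\psi$ vanishes on $G_F$.

\emph{The values of $\psi$.} By \eqref{eq:res}, the modules $T\oplus T^*$ and $R\oplus R(1)$ have no common composition factor. So every $(g,g')\in\mathcal A$ is the image of an element of $R[G_\Q]$ which kills $R\oplus R(1)$. The ideal generated by the values of $\psi$ therefore contains $\lambda(gx_\tau)+(g'\lambda)(x_\tau)$. Taking $g'=0$ shows that it contains $I$. Modulo $I$, the element $\lambda$ is a unit multiple of $\phi(x_\tau)$, so the expression equals $(1+\eps)\lambda(gx_\tau)$. Hence the ideal contains $J$.
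\end{proof}

\section{Selmer group of an elliptic curve}\label{sec:ec}

\subsection{Main results}

Keep the notation of Theorem \ref{th:ec}. Let $K$ be the field cut out by $\chi$, let $c$ be the conductor of $\chi$, and let $\PP$ consist of the Kolyvagin primes which split completely in $K$. To pass to modular symbols, assume in addition:
\begin{itemize}
\item[(E1)] $c$ is prime to $p$ and to the conductor of $E$;
\item[(E2)] the Manin constant of $E$ is prime to $p$;
\item[(E3)] at each prime $\mathfrak p\mid p$ of $K$, the Tamagawa number is prime to $p$ and $E(K_{\mathfrak p})[p]=0$.
\end{itemize}
The modular symbols $[\,\cdot\,]^\pm$, normalised by the N\'eron periods $\Omega_E^\pm$, are then $p$-integral. The twisted Kurihara numbers of \cite{Ang} are
\[\widetilde\delta_{n,\chi}=\sum_{a\in(\Z/cn)^\times}\overline\chi(a)\Bigl[\frac a{cn}\Bigr]^{\chi(-1)}\prod_{\ell\mid n}\log_\ell(a)\in R/\m^{k_n},\]
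where $\log_\ell$ is a discrete logarithm modulo $\ell$. Let $\widetilde n_i$ be their least valuation for $\nu(n)=i$, where zero has valuation $\infty$.

\begin{corollary}\label{cor:kur}
Assume (E1)--(E3) and that some $\widetilde\delta_{n,\chi}$ is nonzero. Then $\widetilde n_i=\infty$ for $i<r$, and $\widetilde n_i-\min_j\widetilde n_j=n_i$ for every $i$ covered by Theorem \ref{th:ec}.
\end{corollary}

For example, let $\chi$ have order $p$. If $X\cong(R/\m)^2$, then $(n_i)=(2,1,0,1,0,\dots)$. If $X\cong(R/\m^2)^2$, then $(n_i)=(4,3,0,1,0,\dots)$. The first case of Theorem \ref{th:ec} includes the non-quadratic characters with $\overline\chi=\chi^{p^j}$. For these, $\overline T$ and $\overline T^*$ are isomorphic over $\mathbb F_p$, so \cite[Theorem 1.3]{Ang} does not apply.

\subsection{Hermitian duality and proof of Theorem \ref{th:ec}}

Take $\Omega=K(E[p^\infty])$. The commutator subgroup of $\Gal(\Omega/\Q)$ is ${\rm SL}_2(\Z_p)$. This gives (A1), the central element $-1$ gives (A2), and a unipotent element gives (A3). The Bloch--Kato conditions are saturated, hence cartesian \cite[Lemma 3.7.1]{MR}. In the Euler characteristic formula for the core rank, the place $p$ contributes $1$, the place $\infty$ contributes $-1$, and the others contribute $0$. So (A4) holds.

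The Weil pairing identifies $T^\dagger$ with $T_pE\otimes R(\overline\chi)$. Any isomorphism modulo an ideal commutes with ${\rm SL}_2(\Z_p)$, so it is a scalar. Therefore $\eps=-1$, and $I$ is generated by the values of $\chi^2-1$. In the three cases of the theorem, $I$ is $R$, $\m$ and $0$ respectively. In the first case every depth is zero and we are done.

In the other two cases, let $\iota$ be the automorphism of $R$ sending $\chi$ to $\overline\chi$. The Weil pairing gives an $\iota$-semilinear isomorphism $\Phi:T\to T^\dagger$ which preserves the Bloch--Kato conditions and reduces to $\phi$. Work modulo a large power $\m^k$, and choose coordinates with $u_\ell(\Phi x)=\iota u_\ell(x)$. The pairing $\langle x,\Phi y\rangle_\ell$ is Hermitian, so $v_\ell(\Phi x)=-\iota v_\ell(x)$. Reciprocity on $S_1$ then gives $A\tp=-\iota A$. Lift $A$ to a matrix over $R$ with the same property.

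If $\chi^2=1$, then $\mathfrak t_e(A)=0$ and every depth is infinite. The third case follows from Theorem \ref{th:main} and Remark \ref{rem:even}.

In the second case, choose $\pi$ with $\iota\pi=-\pi$. On $\Lambda_e=\{x:Ax\in\pi^eR^N\}$, consider the form
\[\pi^{-e}\iota(y)\tp Ax\equiv\pi^{-e}y\tp Ax\pmod\m .\]
It is alternating for $e$ even and symmetric for $e$ odd. Since $\iota\Lambda_e=\{y:A\tp y\in\pi^eR^N\}$, the Smith form shows that it is nonzero whenever $e$ occurs among the $e_j$. As $I=\m$, Lemma \ref{lem:depth} gives $t_e=1$ for even $e$, and $t_e=0$ for the odd $e$ which occur.

So $n_i=f_i+1$ if $i$ is unpaired and $e_i$ is even, and $n_i=f_i$ otherwise. For $i>s$ this is the stated rule. For $r\leq i\leq s$, we have
\[f_i-(s-i)\equiv\#\{i<j\leq s:e_j\text{ is even}\}\pmod2 .\]
By Remark \ref{rem:even}, the right-hand side is odd exactly when $i$ is unpaired and $e_i$ is even. \qed

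\subsection{Kato's Kolyvagin system and proof of Corollary \ref{cor:kur}}

We follow \cite[\S\S4.2--4.6]{Ang}, replacing the decomposition into characters by a computation over the group ring. Let $\Q(n)$ be the maximal $p$-subextension of $\Q(\mu_n)$, with Galois group $\mathcal G_n$. Put $F=K\Q(n)$, $F_p=F\otimes\Q_p$ and $\OO=\OO_F\otimes\Z_p$. Let $\varphi$ be the Frobenius at $p$, and put
\[\mathcal E(Y)=1-\frac{a_p}pY+\frac{\mathbf 1(p)}pY^2,\]
where $\mathbf 1(p)$ is $1$ for good reduction and $0$ otherwise.

Since $F/K$ is a $p$-extension unramified at $p$, hypothesis (E3) also holds over $F$. So the logarithm is injective on $E(F_p)\widehat\otimes\Z_p$, and it maps the kernel of reduction onto $p\OO$. The quotient by that kernel is the $p$-part of the group of non-singular points over $\OO/p$. For each type of reduction, this group is killed by $p\mathcal E(\varphi)$ and has the same order as $\OO/p\mathcal E(\varphi)\OO$. Hence the logarithm has image $\mathcal E(\varphi)^{-1}\OO$. Dually,
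\[\mathcal E(\varphi^{-1})^{-1}\exp^*:\ H^1_{/f}(F_p,T_pE)\xrightarrow{\ \sim\ }\OO .\]

Now $\OO$ is free over $\Z_p[\Gal(F/\Q)]$ and $H^0(F_p,T)=0$. Restriction therefore identifies $H^1_{/f}(\Q(n)\otimes\Q_p,T)$ with $(\OO\otimes R(\chi))^{\Gal(F/\Q(n))}$, which is free of rank one over $R[\mathcal G_n]$. The element
\[\xi_n=\sum_{g\in\Gal(\Q(\mu_{cn})/\Q(n))}\chi(g)\,g\zeta_{cn}\]
is a generator, because its trace to the level $n=1$ is a unit multiple of the Gauss sum of $\chi$. By (E3) the local $H^2$ vanishes, so these identifications can be reduced modulo $\m^{k_n}$.

Kato's Euler system, in the form of \cite[Theorem 6.1]{Kat}, consists of classes $z_F\in H^1(F,T_pE)$ with
\[\sum_{\sigma\in\Gal(F/\Q)}\psi(\sigma)\,\sigma\exp^*(z_F)=\frac{L_{pcn}(E,\psi,1)}{\Omega_E^{\psi(-1)}}\]
for every character $\psi$ of $\Gal(F/\Q)$. The subscript indicates that the Euler factors at $pcn$ are removed. Write the image of the twisted class ${\rm cor}_{F/\Q(n)}(z_F\otimes1)$ as $\vartheta_n\xi_n$, with $\vartheta_n\in R[\mathcal G_n]$. Division by $\mathcal E(\varphi^{-1})$ restores the Euler factor at $p$. Birch's formula then shows that $\vartheta_n$ and
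\[\vartheta_n'=\pm\frac1{cn}\sum_{a\in(\Z/cn)^\times}\overline\chi(a)\Bigl[\frac a{cn}\Bigr]^{\chi(-1)}\sigma_a\]
agree at every character of $\mathcal G_n$ of conductor $n$, for a fixed choice of sign.

The quotient of $R[\mathcal G_n]$ by the norm elements of the $\mathcal G_\ell$, for $\ell\mid n$, is $R$-free, and its characters are exactly those of conductor $n$. So $\vartheta_n-\vartheta_n'$ is a combination of those norm elements. The Kolyvagin derivative operator $D_n$ kills each of them modulo $p^{k_n}$.

By \cite[Theorem 3.2.4]{MR}, the twisted Euler system gives a Kolyvagin system $\kappa$ for $\FF^p$. As observed in \cite[\S4.6]{Ang}, the class $\kappa_n$ is the usual derivative class, because the Euler polynomials at the primes dividing $n$ are congruent to $(1-Y)^2$. Thus the singular part of $\kappa_n$ at $p$ restricts to $D_n\vartheta_n'\xi_n$. Comparing the coefficients of $\xi_n$ shows that this singular part is a unit multiple of $\widetilde\delta_{n,\chi}$.

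The module of Kolyvagin systems for $\FF^p$ is free of rank one, and the singular parts of a generator are the $\delta_n$ \cite[\S\S3.1 and 3.4]{Ang}. Hence $\widetilde\delta_{n,\chi}$ is a unit multiple of $\pi^b\delta_n$, for some finite $b$ independent of $n$. In the proof of Theorem \ref{th:main}, the minima were attained at arbitrarily high level, so $\widetilde n_i=b+n_i$. Finally $n_s=0$, so $b=\min_j\widetilde n_j$. \qed

\end{document}
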